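# Complete reversal and late oscillations of a diffusing spin pulse in *n*-type quantum wells with general scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a weakly polarized spin pulse in a (001) quantum well with a general spin-conserving collision integral, without the diffusion approximation. We prove that the reversed part of the pulse eventually carries one half of the total absolute spin. This holds, apart from at most countably many spin-orbit strengths, whenever the in-plane spin relaxation rate is below half the slowest collisional rate. For a single scattering time and a symmetric well, the condition is met from the diffusive to the ballistic regime. At almost every position the spin changes sign only finitely often. For strong scattering we also show that the number of sign changes grows at least linearly with distance.

---

A spintronic device must deliver a spin polarization of known sign to a distant point, and spin-orbit coupling makes this sign a nontrivial matter [1]. Weng, Wu and Shi [2] solved the kinetic spin Bloch equations numerically for a GaAs quantum well (QW) at 200 K. They found that a diffusing spin pulse reverses its polarization in zero magnetic field, and that at certain positions it oscillates in time with a growing period. Later computations recovered the reversal by the Monte Carlo method [3] and showed that both effects survive Coulomb scattering [4]. Related spin patterns have been observed [5].

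The analytical results are of three kinds. First, the diffusion approximation gives long-lived helical modes [6], also with electron-electron scattering [7]. Second, for a spin-orbit field of fixed direction an exact symmetry gives the persistent spin helix with any scattering [8]. Third, for short-range elastic disorder the dynamics has been treated at arbitrary spin-orbit strength [9–11]. Closest to the present work is that of Stanescu and Galitski [12]. They showed within the diffusion equation that an out-of-plane spin grating of small wave vector acquires a component of the slower in-plane mode. With the full collision integral and no diffusion approximation, the corresponding results known to us are numerical [2,4,13].

In this paper we prove the reversal for a general collision integral and determine its size. Impurity, phonon and Coulomb scattering, the Hartree-Fock term, and the Rashba and full Dresselhaus fields are all allowed. The main step is an exact inequality which makes the mechanism of Ref. [12] nonperturbative. We then show that the temporal oscillations stop, and obtain the law by which they slow down.

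We work to first order in the polarization and to leading order in the ratio of spin splitting to kinetic energy. Charge and spin then decouple, and the Poisson equation drops out. Let $\delta\mathbf s\cdot\boldsymbol\sigma$ and $\delta\boldsymbol\Sigma\cdot\boldsymbol\sigma$ be the changes of the density matrix and of the exchange self-energy, and let $f_0'$ be the energy derivative of the Fermi function. Define $\phi$ and the exchange operator $M$ by $\delta\mathbf s-f_0'\delta\boldsymbol\Sigma=-f_0'\phi$ and $\delta\mathbf s=-f_0'M\phi$. For a pulse that varies along an in-plane direction $x$, the kinetic equations become

$$
M\partial_t\phi+v\,\partial_x\phi-\lambda\,\mathbf h\times\phi=-C\phi . \tag{1}
$$

The in-plane components of the vector $\phi(x,\mathbf k,t)$ describe the spin coherence. Here $v$ is the velocity along $x$, and $\lambda>0$ scales the spin-orbit field $\mathbf h(\mathbf k)$. Without exchange $M=1$, and a symmetric QW has

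$$
\mathbf h\propto\big(k_x(k_y^2-\kappa_z^2),\ k_y(\kappa_z^2-k_x^2),\ 0\big) \tag{2}
$$

in the cubic axes, with $\kappa_z^2=\langle k_z^2\rangle$. The real operators $M$ and $C$ act identically on the three spin components and are self-adjoint with weight $-f_0'$. Detailed balance makes $C$ nonnegative, and stability of the unpolarized state makes $M$ positive.

We use the scalar product $\langle\phi,\psi\rangle\propto\sum_{\mathbf k}(-f_0')\,\phi^*\!\cdot M\psi$, normalized by $\langle1,1\rangle=1$. In it $V=M^{-1}v$, $\mathbf H=M^{-1}\mathbf h$ and $K=M^{-1}C$ are self-adjoint. Let $\mathbf e_1,\mathbf e_2$ be unit vectors along the two in-plane $\langle110\rangle$ axes, with $\mathbf e_1\times\mathbf e_2=\mathbf z$. We assume the following.

(a) The momenta fill an arbitrarily large bounded region, or the Fermi circle at $T=0$, and all these operators are bounded. Also $K1=0$, and $K\ge\nu>0$ on functions orthogonal to the constants. Thus $\nu$ is the slowest collisional rate.

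(b) The band, $M$ and $C$ are invariant under $\mathbf k\to-\mathbf k$ and under the (110) mirror $m$. The field is in-plane and odd in $\mathbf k$, and $\mathbf h(m\mathbf k)=-m\mathbf h(\mathbf k)$.

(c) The functions $v$, $h_1$ and $h_2$ vanish only on sets of measure zero. This excludes the field of fixed direction solved in Ref. [8].

(d) The mean precession during diffusion along $x$ is nonzero. We label the axes so that $\langle V1,K^{-1}H_21\rangle\neq0$.

As in Ref. [2], the electrons start in local equilibrium, with $\phi=g(x)\mathbf z$ and $g=\Delta N_0e^{-x^2/\delta x^2}$. The width is arbitrary. The spin imbalance is $\Delta N(x,t)=\langle\mathbf z,\phi\rangle$. We measure the reversal by the fraction of the absolute spin that points against the initial direction,

$$
r(t)=\frac{\int_{\Delta N<0}|\Delta N|\,dx}{\int|\Delta N|\,dx}
=\frac12\left(1-\frac{\int\Delta N\,dx}{\int|\Delta N|\,dx}\right). \tag{3}
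$$

Let $\Gamma_1$ and $\Gamma_z$ be the smallest nonoscillatory decay rates of a uniform spin along $\mathbf e_1$ and $\mathbf z$. They are defined precisely after Eq. (10). We also need two explicit rates,

$$
\Gamma_{\rm DP}=\lambda^2\langle H_21,K^{-1}H_21\rangle,\qquad
\Gamma_\infty=\frac{\langle u_\infty,Ku_\infty\rangle}{\langle u_\infty,u_\infty\rangle},\qquad
u_\infty=\frac{h_1\mathbf h}{h^2}. \tag{4}
$$

The first is the D'yakonov-Perel' (DP) rate [14]. The second does not depend on $\lambda$.

**Theorem.** *Assume (a)–(d).*

*(i) If $\Gamma_1<\nu$, then $\Gamma_1<\Gamma_z$. If $\Gamma_{\rm DP}<\nu/4$, then $\Gamma_1<2\Gamma_{\rm DP}$. If $\Gamma_\infty<\nu$, then $\Gamma_1<\Gamma_\infty$ for every $\lambda$.*

*The next two statements hold outside an at most countable set of values of $\lambda$, which contains no sufficiently small $\lambda$.*

*(ii) If $\Gamma_1<\nu/2$, the reversal is complete:*

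$$
r(t)=\tfrac12+O(e^{-bt})\quad\text{for every }\ 0<b<\min(\Gamma_z,\nu/2)-\Gamma_1 . \tag{5}
$$

*Under the weaker condition $\Gamma_1<\nu$, one has $\limsup_{t\to\infty}r(t)\ge1/2$.*

*(iii) If $\Gamma_1<\nu/2$, there are $\Gamma_*\le\Gamma_1$, $p>0$ and a finite nonempty set of $q_l\ge0$ and $C_l>0$ such that, at fixed $x$,*

$$
\Delta N=t^{-p}e^{-\Gamma_*t}\Big[\sum_lC_l\cos q_lx+o(1)\Big]. \tag{6}
$$

*Outside a discrete set of positions, $\Delta N$ changes sign only finitely often.*

*(iv) Consider a symmetric QW with $x\parallel[100]$ and with $M$, $C$ of square symmetry. Put $D=\langle V1,K^{-1}V1\rangle$ and $DQ=\lambda\langle V1,K^{-1}H_x1\rangle$. Suppose that the $\lambda$-independent number $\eta=\Gamma_{\rm DP}/(4DQ^2)$ is below 1; it equals $1/4$ when $h_x\propto v$. Then for each sufficiently small $\lambda$ there is $c>0$ such that $\Delta N(x,\cdot)$ changes sign at least $c|x|$ times at every sufficiently large $|x|$.*

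Small $\lambda$ is equivalent to strong scattering, after rescaling $x$ and $t$.

We first determine the slow modes. The Fourier transform of $\Delta N$ is $\hat g(q)G(q,t)$, where $\hat g>0$ and

$$
G=\langle\mathbf z,e^{tL}\mathbf z\rangle,\qquad L=A-K,\qquad A=-iqV+\lambda\mathbf H\times{}.
$$

The operator $A$ is anti-self-adjoint and exchanges even and odd functions of $\mathbf k$. Let $\Pi$ project on constant vectors, and let $L_\perp$ be the compression of $L$ to their orthogonal complement. By (a), $s-L_\perp$ is invertible for ${\rm Re}\,s>-\nu$. Block elimination gives

$$
\Pi(s-L)^{-1}\Pi=S^{-1},\qquad S=s-\Pi A(s-L_\perp)^{-1}A\Pi . \tag{7}
$$

The $3\times3$ matrix $S$ is analytic in $q$, $s$ and $\lambda$. In this half-plane the spectrum of $L$ consists of the zeros of $\det S$, which are isolated eigenvalues of finite multiplicity. The Laplace transform of $G$ is $(S^{-1})_{zz}$.

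The next argument uses an indefinite metric, as in the theory of overdamped vibrations [15]. Let $P$ be the inversion $\mathbf k\to-\mathbf k$. Then $PL$ is self-adjoint and $K\ge\nu(1-P)/2$. Taking scalar products of $(s-L)\phi=\psi$ with $\phi$ and $P\phi$ gives

$$
({\rm Re}\,s+\tfrac\nu2)\|\phi\|^2\le\tfrac\nu2\langle\phi,P\phi\rangle+{\rm Re}\langle\phi,\psi\rangle,\qquad
{\rm Im}\,s\,\langle\phi,P\phi\rangle={\rm Im}\langle P\phi,\psi\rangle . \tag{8}
$$

Set $\psi=0$. An eigenvector with ${\rm Re}\,s>-\nu/2$ has $\langle\phi,P\phi\rangle>0$, so $s$ is real. There is no Jordan block, since $(L-s)\chi=\phi$ would give $\langle\phi,P\phi\rangle=\langle P(L-s)\phi,\chi\rangle=0$. Eigenvectors with different eigenvalues are $P$-orthogonal.

We can therefore choose slow eigenvectors with $\langle\phi_i,P\phi_j\rangle=\delta_{ij}$. Their spectral projection is $\sum_j\phi_j\langle P\phi_j,\cdot\rangle$. Write their eigenvalues as $-\gamma_j(q)$, and take $a<\nu/2$ different from all $\gamma_j$. Since $P\mathbf z=\mathbf z$,

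$$
G(q,t)=\sum_{\gamma_j<a}w_j(q)e^{-\gamma_j(q)t}+O(e^{-at}),\qquad w_j=|\langle\phi_j,\mathbf z\rangle|^2\ge0 . \tag{9}
$$

The remainder is locally uniform in $q$, and the same formula holds for the other spin directions. In an analytic $P$-orthonormal basis of the slow subspace, $L$ is a Hermitian matrix analytic in $q$. Such a matrix has analytic eigenvalues and eigenvectors by Rellich's theorem [16]. Hence $\gamma_j$ and $w_j$ can be chosen locally analytic.

We now prove (i). For real $s>-\nu$, solve $(s-L)\phi=S\mathbf e$ with $\Pi\phi=\mathbf e$. If $u$ is the even part of $\phi$, the odd part is $(s+K)^{-1}Au$, and

$$
(s+K)u+A^\dagger(s+K)^{-1}Au=S\mathbf e .
$$

The operator on the left is positive on even functions with $\Pi u=0$. So $S$ is Hermitian, and this is the Euler equation of

$$
\mathbf e^\dagger S\mathbf e=\min_{u\ {\rm even},\ \Pi u=\mathbf e}E[u],\qquad
E[u]=\langle u,(s+K)u\rangle+\langle Au,(s+K)^{-1}Au\rangle . \tag{10}
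$$

This is a spin version of the even-parity principle of neutron transport [17].

By (b), the twofold rotation about $\mathbf z$ maps $q$ to $-q$. Thus $G$ and $S_{zz}$ are even in $q$, while $S_{z1}$ and $S_{z2}$ are odd. Together with the mirror, this makes $S$ diagonal at $q=0$, with entries $S_1,S_2,S_z$. They are positive for $s\ge0$ by Eq. (10) and (c). We define $-\Gamma_1$ and $-\Gamma_z$ as the largest zeros of $S_1$ and $S_z$ in $(-\nu,0)$. If there is no zero, the rate is set equal to $\nu$.

At $q=0$ the minimizer for $\mathbf e=\mathbf z$ is unique, and the twofold symmetry forces the form $f(\mathbf k)\mathbf z$. Use $f\mathbf e_1$ as a trial function for $\mathbf e_1$. Since

$$
\mathbf H\times(f\mathbf z)=(H_2f)\mathbf e_1-(H_1f)\mathbf e_2,\qquad
\mathbf H\times(f\mathbf e_1)=-(H_2f)\mathbf z,
$$

we obtain the exact inequality

$$
S_z(s)-S_1(s)\ge\lambda^2\langle H_1f,(s+K)^{-1}H_1f\rangle>0\qquad(s>-\nu). \tag{11}
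$$

If $\Gamma_1<\nu$, it follows that $S_z>0$ for $s\ge-\Gamma_1$, and so $\Gamma_1<\Gamma_z$.

For $-\nu<s<0$ the trial function $\mathbf e_1$ gives $S_1\le s+\Gamma_{\rm DP}\nu/(s+\nu)$. This is negative at $s=-2\Gamma_{\rm DP}$ when $\Gamma_{\rm DP}<\nu/4$, which proves the second claim.

For the third, note that $\mathbf H\times u_\infty=0$, so $E[u_\infty]=0$ at $s=-\Gamma_\infty$. The vector $\Pi u_\infty$ is parallel to $\mathbf e_1$ by mirror symmetry. It is nonzero, since otherwise $E>0$. Hence $S_1(-\Gamma_\infty)\le0$, and in particular $\Gamma_\infty>0$. Equality would make $u_\infty$ a minimizer, and the Euler equation would give $Ku_\infty=\Gamma_\infty u_\infty$. But $K$ has no spectrum in $(0,\nu)$. This proves (i).

It remains to show that the pulse excites the slower mode. Write $S_{za}=c_aq+O(q^3)$ and $S_{zz}=S_z+dq^2+O(q^4)$. For real $s$ away from the zeros,

$$
(S^{-1})_{zz}=\frac1{S_z}+\frac{q^2}{S_z^2}\left(\frac{|c_1|^2}{S_1}+\frac{|c_2|^2}{S_2}-d\right)+O(q^4). \tag{12}
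$$

We need $c_1\ne0$ at $s=-\Gamma_1$. The rate $\Gamma_1$ need not be continuous in $\lambda$, so we use $s$ as the parameter.

Fix $s\in(-\nu,0)$. At $\lambda=0$ one has $S_1=s<0$. With $u$ the minimizer, Eq. (10) gives

$$
\partial_\lambda S_1=2\lambda\langle\mathbf H\times u,(s+K)^{-1}\mathbf H\times u\rangle\ge0 .
$$

At a zero of $S_1$ this derivative is strictly positive, because otherwise the Euler equation would read $(s+K)u=0$. There is thus at most one zero $\lambda(s)$. It is analytic on the open set $J$ of those $s$ for which it exists.

The set $J$ is an interval ending at 0. Indeed, for $s<s'<0$ one has $(s'+\nu)(s'+K)^{-1}\ge(s+\nu)(s+K)^{-1}$ on odd functions. Hence $S_1(s',\lambda')\ge S_1(s,\lambda)$ when $\lambda'^2=\lambda^2(s'+\nu)/(s+\nu)$, and $s\in J$ implies $s'\in J$. Moreover $\lambda(s)\to0$ as $s\to0$, because $S_1(0,\lambda)>0$ for every $\lambda>0$.

At $\lambda=0$ the matrix $S$ is scalar, so $c_1/\lambda$ is analytic. The term of order $q\lambda$ in Eq. (7) gives

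$$
\lim_{s\to0}\frac{c_1(s,\lambda(s))}{\lambda(s)}=-2i\langle V1,K^{-1}H_21\rangle\ne0 . \tag{13}
$$

Thus $c_1(s,\lambda(s))$ has only isolated zeros in $J$, and none near 0. Call $\lambda$ exceptional if $-\Gamma_1$ is one of these zeros. Since $\lambda=\lambda(-\Gamma_1)$, there are at most countably many such values. By (i), $\Gamma_1\to0$ as $\lambda\to0$, so small $\lambda$ is not exceptional.

For other $\lambda$, the first term in the bracket of Eq. (12) tends to $+\infty$ as $s\downarrow-\Gamma_1$. The second could cancel it only if $S_2$ vanished at $-\Gamma_1$ and were negative just to the right. For $\Gamma_1<\nu/2$ this is impossible, because the residues of $1/S_2$ there are positive by Eq. (9).

For $\nu/2\le\Gamma_1<\nu$, consider the analytic function $S_2(s,\lambda(s))$. If its zeros are isolated, we add those with $s\le-\nu/2$ to the exceptional list. If it vanishes identically, the monotonicity argument applied to $S_2$ shows that $S_1$ and $S_2$ both have the sign of $\lambda-\lambda(s)$. Again there is no cancellation.

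The coefficient of $q^2$ in Eq. (12) therefore has a pole at $-\Gamma_1$. Take any small circle around this point. The integrals $\oint(s+\Gamma_1)^n(S^{-1})_{zz}\,ds$, $n\ge0$, are analytic near $q=0$, and one of them has a nonzero $q^2$ term. Consequently, *for all small $q\neq0$, the Laplace transform of $G(q,t)$ has a pole inside that circle.*

Statement (ii) now follows from

$$
\int|\Delta N|\,dx\ge\hat g(q)|G(q,t)|,\qquad\int\Delta N\,dx=\hat g(0)G(0,t). \tag{14}
$$

Let $\Gamma_1<\nu/2$ and let $\epsilon>0$ be small. For a suitable $q$, the pole just found and the positivity in Eq. (9) give $G(q,t)\ge{\rm const}\cdot e^{-(\Gamma_1+\epsilon)t}$ at late times. At $q=0$, Eq. (9) gives $G(0,t)=O(e^{-at})$ for every $a<\min(\Gamma_z,\nu/2)$. Equations (3) and (14) yield Eq. (5).

Next let $\Gamma_1<\nu$, and suppose that $r\le1/2-\epsilon$ at all late times. Then $G(0,t)\ge0$ and $|G(q,t)|\le C_qG(0,t)$ at those times. Landau's theorem [18] states that the Laplace transform of an eventually nonnegative function is singular at the real point of its line of convergence. By Eq. (11), $1/S_z$ is regular on $[-\Gamma_1,\infty)$, so this line lies strictly to the left of $-\Gamma_1$. The transform of every $G(q,t)$ is then analytic in one fixed neighborhood of $-\Gamma_1$. This contradicts the existence of the pole and completes (ii).

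The proof used only that $\hat g\ne0$ near $q=0$. Hence (ii) holds for any smooth, rapidly decreasing, nonnegative profile. It also holds for a two-dimensional spot, since integration over the transverse coordinate gives a solution of Eq. (1) and cannot increase $\int|\Delta N|$.

For the temporal oscillations we must also control large $q$. Fix $a\in(\Gamma_1,\nu/2)$. Suppose that $(s-L)\phi=\psi$ with $\|\phi\|=1$, $\|\psi\|\le\nu/2-a$, $-a\le{\rm Re}\,s\le0$ and $|{\rm Im}\,s|\le\nu$. Then

$$
\nu\|\phi-\Pi\phi\|^2\le\langle\phi,K\phi\rangle\le\nu/2,
$$

so $|\Pi\phi|\ge1/\sqrt2$. By (c), $V$ has dense range. Choose a scalar function $\chi$ with $\|V\chi-1\|\le1/4$. Taking scalar products componentwise, we have $|\langle V\chi,\phi\rangle|\ge1/\sqrt2-1/4$. On the other hand,

$$
iq\langle V\chi,\phi\rangle=\langle\chi,\psi-(s+K-\lambda\mathbf H\times)\phi\rangle
$$

is bounded independently of $q$. Such a $\phi$ therefore cannot exist for $|q|$ above some $q_c$.

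For $|q|>q_c$ there is thus no spectrum with ${\rm Re}\,s\ge-a$. The resolvent is uniformly bounded on ${\rm Re}\,s=-a$: the argument above covers $|{\rm Im}\,s|\le\nu$, and Eq. (8) covers the rest. Integrating around the region ${\rm Re}\,s\le-a$, $|s|\le\|L\|+\nu$ gives

$$
|G(q,t)|\le{\rm const}\,(1+|q|)e^{-at}.
$$

These wave vectors contribute $O(e^{-at})$ to $\Delta N=(2\pi)^{-1}\int\hat gG\cos qx\,dq$.

Divide $[-q_c,q_c]$ into finitely many intervals on which Eq. (9) holds, with analytic branches and a cutoff between $a$ and $\nu/2$. Discard the branches with $w_j\equiv0$, and let $\Gamma_*$ be the minimum of the remaining rates. The poles at small $q$ show that $\Gamma_*\le\Gamma_1$. No branch is identically $\Gamma_*$, since $\det S(q,-\Gamma_*)$ would then vanish for all real $q$, including $|q|>q_c$. So the minimum is attained at finitely many points $\pm q_l$.

Near each of them, $\gamma_j-\Gamma_*$ and $w_j$ behave as positive multiples of $|q-q_l|^\mu$ and $|q-q_l|^n$ for some integers $\mu\ge1$ and $n\ge0$. Laplace's method gives a positive multiple of $t^{-(n+1)/\mu}e^{-\Gamma_*t}[\cos q_lx+o(1)]$. Keeping the terms with the smallest exponent yields Eq. (6).

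The cosine sum in Eq. (6) is positive at $x=0$, so its zeros are discrete. At any other $x$, $\Delta N$ is eventually nonzero with a fixed sign. It is also entire in $t$, because $\hat g$ is Gaussian and $\|L\|=O(1+|q|)$. It therefore has finitely many zeros for $t\ge0$, which proves (iii).

To prove (iv) we first locate the minimum at small $\lambda$. A normalized eigenvector with rate at most $\Gamma_1=O(\lambda^2)$ satisfies $\|\phi-\Pi\phi\|=O(\lambda)$. The scalar product of its eigenvalue equation with $V1$ gives $|q|[\|V1\|^2+O(\lambda)]=O(\lambda)$. Hence only $q=O(\lambda)$ matters.

The twofold rotation about [100] decouples the $x$ component of $S$. By Eq. (7), $S/\lambda^2$ is analytic in $q/\lambda$, $s/\lambda^2$ and $\lambda$. To leading order the $(y,z)$ block of $S$ is

$$
s+Dq^2+\begin{pmatrix}\Gamma_{\rm DP}&-2iDQq\\2iDQq&2\Gamma_{\rm DP}\end{pmatrix}.
$$

Its lower rate is simple for every real $q$ and has the form known from diffusion theory [6,12],

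$$
\gamma(q)=D\Big[q^2+6\eta Q^2-2|Q|\sqrt{q^2+\eta^2Q^2}\Big].
$$

For $\eta<1$ its only minima are at $\pm q_*$, where

$$
q_*=|Q|\sqrt{1-\eta^2},\quad w=\frac{1-\eta}2,\quad
\gamma''=2D(1-\eta^2),\quad\gamma'''=\frac{6D\eta^2q_*}{Q^2}. \tag{15}
$$

By the implicit function theorem, the exact scaled rate and weight converge to these functions together with their derivatives. So for small $\lambda$ the exact minimum is attained by a single branch at one pair $\pm q_*\ne0$, with $w>0$, $\gamma''>0$ and $\gamma'''\ne0$. From here on the symbols denote the exact quantities. The rest of the proof applies at any $\lambda$ covered by (iii) for which they have these properties.

Put $\xi=x/t\in[0,\xi_0]$, with $\xi_0$ small. Up to terms exponentially smaller than $e^{-\Gamma_*t}$,

$$
\Delta N=\frac1\pi{\rm Re}\int\hat g\,w\,e^{t[i\xi q-\gamma(q)]}dq,
$$

where the integral runs over a short interval around $q_*$. There is a unique nearby saddle $q_\xi$, with $\gamma'(q_\xi)=i\xi$. Shift the interval to the horizontal line through it. On that line the real part of the exponent is strictly concave and peaks at $q_\xi$. The connecting segments and the omitted terms stay exponentially smaller if $\xi_0$ is small enough.

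The saddle value $\Psi(\xi)=i\xi q_\xi-\gamma(q_\xi)$ obeys $\Psi'=iq_\xi$. Expanding the saddle equation gives

$$
\Psi=-\Gamma_*+iq_*\xi-\frac{\xi^2}{2\gamma''}+i\beta\xi^3+O(\xi^4),\qquad\beta=\frac{\gamma'''}{6\gamma''^3}\ne0 .
$$

Since ${\rm Im}\,\Psi$ is odd in $\xi$, we obtain, uniformly in $\xi$,

$$
\Delta N=\frac{B(\xi)}{\sqrt t}\,e^{t\,{\rm Re}\Psi}\big[\cos\Theta+O(1/t)\big],\qquad
\Theta=q_*x+\frac{\beta x^3}{t^2}+O\!\Big(\frac{x^5}{t^4}+\frac xt\Big), \tag{16}
$$

with $B>0$. As $t$ runs from $x/\xi_0$ to $2x/\xi_0$, the phase changes by $x[\tfrac34|\beta|\xi_0^2+O(\xi_0^4)]+O(1)$. For large $x$, $\Delta N$ has opposite signs where $\Theta$ equals successive multiples of $\pi$. As $\Delta N$ is even in $x$, this proves (iv) and completes the proof of the theorem.

Equation (16) shows that the temporal oscillations are not confined to special positions such as those found in Refs. [2,4]. They occur at every distant point, although with exponentially small amplitude. Their period grows as $\pi t^3/(|\beta|x^3)$, and the phase stops winding at $t\sim|\beta|^{1/2}x^{3/2}$. This leading term is independent of the pulse width. It therefore differs from the drift of the helix wave number caused by a finite spot [19], which enters Eq. (16) at order $x/t$.

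We next examine how the type of scattering enters, taking $M=1$ and a symmetric QW. Here $\|u_\infty\|^2=1/2$ and $\Pi u_\infty=\mathbf e_1/2$, so $\Gamma_\infty\le\|K\|/2$. If $\|K\|<2\nu$, the second part of (ii) applies at every nonexceptional spin-orbit strength.

For a single scattering time, $K=\nu(1-\Pi)$, statement (i) gives $\Gamma_1<\nu/2$ at every temperature and every $\lambda$. Equations (5) and (6) then extend into the ballistic regime. In this model $S=[\Pi(s+\nu-A)^{-1}\Pi]^{-1}-\nu$. Differentiation in $q$ shows that $c_1$ is a nonzero multiple of the thermal average of

$$
\frac{v\,h_2}{[(s+\nu)^2+\lambda^2h^2]^2}.
$$

For the field (2) and $x\parallel[100]$, symmetrization replaces the numerator by a multiple of $2k_x^2k_y^2-\kappa_z^2k^2$. This is negative for $0<k^2<2\kappa_z^2$. If the momenta lie in that range, there are no exceptional values of $\lambda$ at all.

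The oscillations in Eq. (16) should be distinguished from those of a uniform spin in a clean sample [20]. For elastic scattering on the Fermi circle and a $k$-linear Dresselhaus field, the total spin obeys

$$
\ddot N+\nu\dot N+\lambda^2h^2N=0,
$$

provided the transport rate is the smallest angular relaxation rate, as it is for small-angle scattering. If $2\lambda h>\nu$, then $N$ oscillates with damping exactly $\nu/2$. So the constant $\nu/2$ in Eq. (9) cannot be improved, and in this case $r>1/2$ at arbitrarily late times. If $2\lambda h\le\nu$, then $\Gamma_{\rm DP}\le\nu/8$ and Eq. (5) applies. Every nonexceptional strength of such impurity scattering is thus covered. By contrast, the diffusion equation with a scalar spin-flip time gives $r=0$ at all times.

The theorem has limits. It is linear in the polarization, whereas Ref. [2] used 25%. Assumption (a) requires energy relaxation at finite temperature, which impurities and dispersionless optical phonons alone do not fully provide. We have not evaluated $\nu$ for a particular sample. For a general collision operator we have not settled the exceptional values of $\lambda$, or the case in which $S_1$ has no zero above $-\nu$.

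In conclusion, we have proved from the linearized kinetic spin Bloch equations that the reversal of a diffusing spin pulse becomes complete, with half of the surviving spin pointing against the initial direction. The result follows from the exact inequality (11) and holds for a general collision integral under explicit conditions on the rates. All modes slower than $\nu/2$ are purely damped, so the temporal oscillations end at almost every position. Under the conditions of (iv), their number nevertheless grows without bound with the distance from the pulse.

---

[1] M. W. Wu, J. H. Jiang, and M. Q. Weng, Phys. Rep. **493**, 61 (2010).

[2] M. Q. Weng, M. W. Wu, and Q. W. Shi, Phys. Rev. B **69**, 125310 (2004); cond-mat/0307343.

[3] Y. V. Pershin, Phys. Rev. B **71**, 155317 (2005).

[4] L. Jiang, M. Q. Weng, M. W. Wu, and J. L. Cheng, cond-mat/0503356.

[5] S. A. Crooker and D. L. Smith, Phys. Rev. Lett. **94**, 236601 (2005); J. D. Koralek *et al.*, Nature **458**, 610 (2009); M. P. Walser *et al.*, Nat. Phys. **8**, 757 (2012).

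[6] V. A. Froltsov, Phys. Rev. B **64**, 045311 (2001); A. A. Burkov, A. S. Núñez, and A. H. MacDonald, Phys. Rev. B **70**, 155308 (2004).

[7] M. C. Lüffe, J. Kailasvuori, and T. S. Nunner, arXiv:1103.0773.

[8] J. Schliemann, J. C. Egues, and D. Loss, Phys. Rev. Lett. **90**, 146801 (2003); B. A. Bernevig, J. Orenstein, and S.-C. Zhang, Phys. Rev. Lett. **97**, 236601 (2006); I. V. Tokatly and E. Ya. Sherman, arXiv:1006.1202.

[9] X. Liu and J. Sinova, arXiv:1208.0379.

[10] A. V. Poshakinskiy and S. A. Tarasenko, arXiv:1505.03826.

[11] M. Kakoi, arXiv:2611.24346.

[12] T. D. Stanescu and V. Galitski, Phys. Rev. B **75**, 125307 (2007); cond-mat/0611165, especially Eq. (25).

[13] M. Q. Weng, M. W. Wu, and H. L. Cui, arXiv:0708.1975.

[14] M. I. D'yakonov and V. I. Perel', Sov. Phys. JETP **33**, 1053 (1971). For the anisotropy at lowest order, see M. I. D'yakonov and V. Yu. Kachorovskii, Sov. Phys. Semicond. **20**, 110 (1986), and N. S. Averkiev and L. E. Golub, Phys. Rev. B **60**, 15582 (1999).

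[15] R. J. Duffin, J. Rational Mech. Anal. **4**, 221 (1955); M. G. Krein and H. Langer, Integral Equations Operator Theory **1**, 364 (1978).

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II, §6.

[17] E. E. Lewis and W. F. Miller, *Computational Methods of Neutron Transport* (Wiley, 1984). The principle goes back to V. S. Vladimirov.

[18] D. V. Widder, *The Laplace Transform* (Princeton, 1941), Chap. II, §5.

[19] G. Salis *et al.*, arXiv:1312.5529.

[20] V. N. Gridnev, JETP Lett. **74**, 380 (2001); M. A. Brand *et al.*, Phys. Rev. Lett. **89**, 236601 (2002).
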